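\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bL}{\mathbf L}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
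\DeclareMathOperator{\diam}{diam}

\title{Optimally localized orthonormal bases on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$, and let $F\subset\R^d$ be a dilate, by a factor $R$, of a bounded set whose boundary has finite $(d-\gamma)$-upper Minkowski content. We construct an orthonormal basis of $L^2(F)$ that is frequency localized relative to all sets $S$ in the unit ball at once: apart from an exceptional family, its elements have Fourier transforms concentrated in $S$ or in $\R^d\setminus S$, with total error $\varepsilon$. When both boundaries have codimension one and $\varepsilon$ is at least a fixed negative power of $R$, the exceptional family has $O(R^{d-1}\log^2R)$ elements. For the frame of Hughes, Israel and Mayeli on the ball, the corresponding bound is $O(R^{d-1}\log^{sd+1}R)$ with $s>1$. On the ball we prove a converse for every frame and every $\varepsilon$, which determines up to constants all attainable dependences of the exceptional family on $\varepsilon$. They are described by a Denjoy--Carleman condition. We also show that polylogarithmic bounds fail if the position of $S$ is unrestricted.
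\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
For bounded measurable sets $F,S\subset\R^d$, write $P_Ff=\one_Ff$ and $B_Sf=\mathcal F^{-1}(\one_S\widehat f\,)$. The spatio--spectral limiting operator is $T_{F,S}=P_FB_SP_F$. When $F$ is large, most of its eigenfunctions have Fourier transforms lying almost entirely inside $S$ or almost entirely outside $S$. These eigenfunctions are rarely explicit, and they change whenever $S$ changes. One would like a single system of functions on $F$ that has the same property for every $S$. The following quantity measures how well a system achieves this.

\begin{definition}[Exceptional number]
Let $\Psi=\{\psi_\nu\}_{\nu\in\cI}$ be a unit-norm frame for $L^2(F)$. We denote by $N_\Psi(S,\varepsilon)$ the least value of $\#\cI_3$ over all partitions $\cI=\cI_1\cup\cI_2\cup\cI_3$ such that
\begin{equation}\label{eq:energy}
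\sum_{\nu\in\cI_1}\|\widehat{\psi_\nu}\|_{L^2(S)}^2+\sum_{\nu\in\cI_2}\|\widehat{\psi_\nu}\|_{L^2(\R^d\setminus S)}^2\le\varepsilon^2 .
\end{equation}
\end{definition}

Let $B_d(r)$ be the closed ball of radius $r$ about the origin, and let $E_r$ be the closed $r$-neighborhood of a set $E$. For a nonempty measurable $E\subset B_d(1)$ and $0<\eta\le1$, put
\[
\cM_\eta(E):=\sup_{0<r\le1}r^{-\eta}|(\partial E)_r| .
\]
This is finite exactly when $\partial E$ has finite $(d-\eta)$-upper Minkowski content. Throughout, $d\ge2$, $R\ge2$ and $0<\varepsilon\le1/2$. Whenever $\varepsilon$ is given, we write
\begin{equation}\label{eq:n}
n=\lceil\log(R/\varepsilon)\rceil .
\end{equation}

For each $s>1$, Hughes, Israel and Mayeli \cite[Theorem~1.2 and Proposition~4.1]{HIM} construct a unit-norm frame for $L^2(B_d(R))$, with dimensional frame bounds, such that
\begin{equation}\label{eq:HIM}
N_\Psi(S,\varepsilon)\lesssim_{d,s,\eta}\cM_\eta(S)\bigl(R^{d-1}n^{sd+1}+R^{d-\eta}n^{s\eta}\bigr)
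\end{equation}
for all $S\subset B_d(1)$ with $1/2\le\diam S\le1$. Here we replace the frame by an orthonormal basis, the ball by a general domain, and \eqref{eq:HIM} by an estimate that no frame on the ball can improve.

\subsection{Main results}
It turns out that no frame is best for all $\varepsilon$ simultaneously. The possible compromises are indexed by the following objects.

\begin{definition}[Profiles]
A sequence $(L_n)_{n\ge1}$ of positive numbers is \emph{admissible} if it is nondecreasing and $\sum_n1/L_n\le1$. In particular, $L_n\ge n$. Let $J=\lceil\log_2R\rceil$. A \emph{profile} $\bL$ is a family of admissible sequences $L_j=(L_{j,n})_{n\ge1}$, $0\le j\le J$, called its rows. For $0<\gamma,\eta\le1$, set
\begin{equation}\label{eq:H}
H_{\gamma,\eta}(\bL,R,n):=R^{d-\gamma}\sum_{j=0}^{J}2^{j\gamma}\min\{1,2^{-j}L_{j,n}\}^\eta+\Bigl(\frac{n}{\log(2+n/R)}\Bigr)^d .
\end{equation}
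\end{definition}

The last term in \eqref{eq:H} matters only when $\varepsilon$ is exponentially small in $R$.

\begin{theorem}[Energy concentration]\label{thm:main}
Let $\Omega\subset B_d(1)$ have positive measure and satisfy $\cM_\gamma(\Omega)<\infty$ for some $0<\gamma\le1$. For every $R\ge2$ and every profile $\bL$, there is an orthonormal basis $\Psi$ of $L^2(R\Omega)$ such that
\[
N_\Psi(S,\varepsilon)\lesssim_d\cM_\gamma(\Omega)\,\cM_\eta(S)\,H_{\gamma,\eta}(\bL,R,n)
\]
for all $0<\eta\le1$, all nonempty measurable $S\subset B_d(1)$, and all $0<\varepsilon\le1/2$.
\end{theorem}

The basis depends only on $\Omega$, $R$ and $\bL$, and its construction involves no eigenvalue problem. It consists of finitely many explicit smooth wave packets, which include every element ever assigned to $\cI_2$, and of a completion obtained by the Gram--Schmidt process from projections of piecewise polynomials.

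The converse holds even for frames that only have to handle the translates of one set. Call an open set $S_0\subset B_d(1/8)$ an \emph{$\eta$-test set} if $\cM_\eta(S_0)<\infty$ and, for some $c>0$,
\begin{equation}\label{eq:test}
|S_0\setminus(S_0+h)|\ge c\min\{1,|h|\}^\eta,\qquad h\in\R^d .
\end{equation}
A ball is a $1$-test set, and test sets exist for every $\eta$ by Lemma~\ref{lem:test}. Given $S_0$, write
\[
N^*_\Psi(\varepsilon):=\sup_{|h|\le7/8}N_\Psi(S_0+h,\varepsilon).
\]

\begin{theorem}[Optimality]\label{thm:converse}
Fix an $\eta$-test set $S_0$ and $0<A\le B<\infty$. There are $c,R_0>0$ with the following property. If $R\ge R_0$ and $\Psi$ is any unit-norm frame for $L^2(B_d(R))$ with bounds $A,B$, then there is a profile $\bL$ such that
\[
N^*_\Psi(\varepsilon)\ge c\,H_{1,\eta}(\bL,R,n)\qquad\text{for all }0<\varepsilon\le1/2 .
\]
\end{theorem}

Thus every frame on the ball is matched, up to a constant and for all $\varepsilon$ at once, by one of the bases in Theorem~\ref{thm:main}. To state some concrete consequences, put
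\[
\Phi_\eta(L):=\begin{cases}R^{d-\eta}L^\eta,&0<\eta<1,\\ R^{d-1}L\log(2+R/L),&\eta=1.\end{cases}
\]

\begin{corollary}\label{cor:ball}
\textup{(a)} For every $s>1$ and $R\ge2$, there is an orthonormal basis of $L^2(B_d(R))$ such that, for all $\eta$, $S$ and $\varepsilon$ as in Theorem~\ref{thm:main},
\[
N_\Psi(S,\varepsilon)\lesssim_{d,s,\eta}\cM_\eta(S)\Bigl(\Phi_\eta\bigl(n^s(\log R)^{1-s}\bigr)+n^d\Bigr).
\]

\textup{(b)} Fix an $\eta$-test set and $0<A\le1\le B$. Let $R$ be large, and let $\Psi$ range over the unit-norm frames for $L^2(B_d(R))$ with bounds $A,B$. Then, with constants independent of $R$ and $\varepsilon$,
\[
\inf_\Psi N^*_\Psi(\varepsilon)\approx\Phi_\eta(n)\quad\text{if }n\le R,
\qquad\text{whereas}\qquad
\inf_\Psi\ \sup_{\varepsilon:\,n\le R}\frac{N^*_\Psi(\varepsilon)}{\Phi_\eta(n)}\approx(\log R)^\eta .
\]
Both orders are attained by orthonormal bases.
\end{corollary}

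Part (a) improves \eqref{eq:HIM} for all $\varepsilon$. If $\varepsilon\ge R^{-p}$ with $p$ fixed, it gives $R^{d-1}\log^2R$ for $\eta=1$ and $R^{d-\eta}\log^\eta R$ for $\eta<1$. By part (b), these orders are optimal, even for $\varepsilon=1/2$. The last assertion in (b) gives the exact cost of using one frame for all $\varepsilon$.

Finally, the restriction on the position of $S$ cannot be removed.

\begin{theorem}[Unrestricted translations]\label{thm:translate}
Let $\Psi$ be any unit-norm frame for $L^2(B_d(R))$. There is $c>0$, depending on $d$, $R$ and the frame bounds, such that
\[
\sup_{h\in\Z^d}N_\Psi\bigl(h+[0,1]^d,\varepsilon\bigr)\ge c\,\varepsilon^{-(d-1)},\qquad0<\varepsilon<c .
\]
\end{theorem}

\subsection{Relation to previous work}
Smooth wave packets on a Whitney decomposition were brought into this subject by Israel \cite{Is}. They were adapted to the cube in \cite{IM}, to the disk in \cite{HIMdisk}, and to the ball in \cite{HIM}. Theorem~1.2 of \cite{HIM} is stated for sets $S$ in arbitrary position. Its proof reduces to \eqref{eq:HIM} by dilating and modulating the frame, so the resulting frame depends on the size and position of $S$. Theorem~\ref{thm:translate} shows that the statement has to be read as allowing the dependence on position. The same reduction extends Theorem~\ref{thm:main} to the subsets of any prescribed ball. As in \cite{HIM}, the system depends on $R$; we do not construct one basis for all dilations.

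The exceptional number controls the number of eigenvalues of $T_{F,S}$ in the plunge region \cite{Is,MRS}. The best bounds for that region come from Schatten norm estimates, and are due to Kulikov and Dam Larsen \cite{KL}, Azimifard \cite{Az}, and Azimifard, Hughes, Israel and Mayeli \cite{AHIM}. For $F=R\Omega$ and $\tau=\log(1/\varepsilon)\lesssim R$, the bound in \cite{AHIM} is $R^{d-a}\tau^a$ with $a=\min\{\gamma,\eta\}$, multiplied by $\log(2+R/\tau)$ if $\gamma=\eta$. These estimates concern one set $S$ at a time and do not yield a common basis. We claim no new eigenvalue bound. However, when $L_{j,n}\approx n\le R$, the quantity \eqref{eq:H} is of the order of their bound with $\tau$ replaced by $n$. For polynomially small $\varepsilon$, a basis chosen independently of $S$ therefore reaches the best known plunge bound. It is remarked in \cite{KL} that the limited Fourier decay of compactly supported functions keeps Gevrey packets from reaching this order. We avoid that obstruction by letting the cutoffs depend on $R$, and Theorem~\ref{thm:converse} identifies what remains of it.

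Several ingredients are classical. Smooth rotations across an interface underlie the local trigonometric bases of Coifman and Meyer \cite{CM} and the orthogonal periodization of Wickerhauser \cite{Wi}. Wilson bases \cite{DJJ} escape the Balian--Low theorem by having two bumps in frequency. Since $S$ has no symmetry, our packets instead have one bump in frequency and several in space. We also use infinite convolutions \cite[Section~1.3]{Ho}, Meyer-type filters, and spectral factorization \cite{Da}. The treatment of a boundary layer by low-rank approximation on cubes of logarithmic side follows \cite{KL,AHIM}. The main new step in the construction is a unitary map that closes every Whitney cube into a torus and is singular only on faces of codimension two. The cost of these faces is summable over scales, so no logarithm is lost.

\subsection{Organization of the paper}
Section~\ref{sec:notation} provides the test sets and the cutoffs. Section~\ref{sec:packets} constructs an orthonormal basis of smooth wave packets on an arbitrary bounded open set. In Section~\ref{sec:energy} we modify this basis and prove Theorem~\ref{thm:main}. The lower bounds are proved in Section~\ref{sec:lower}, and Corollary~\ref{cor:ball} in Section~\ref{sec:cor}.

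\section{Definitions and notation}\label{sec:notation}

We use the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$, and extend functions on $F$ by zero. A unit-norm frame with bounds $A,B$ is a family of unit vectors satisfying $A\|f\|^2\le\sum_\nu|\langle f,\psi_\nu\rangle|^2\le B\|f\|^2$ for all $f$. In Sections~\ref{sec:cutoffs}--\ref{sec:energy}, the letter $C$ and all implicit constants depend only on $d$. The smallest value of \eqref{eq:n} is denoted by $n_0=\lceil\log(2R)\rceil$. Note that $\cM_\eta(E)\gtrsim_d1$, and that $|(\partial E)_r|\lesssim_d\cM_\eta(E)r^\eta$ remains true for $r$ up to any dimensional constant.

Let $\cD_j$ be the family of closed dyadic cubes of side $2^j$, and let $\Sigma_j$ be the union of their faces of codimension two. Thus $x\in\Sigma_j$ if and only if at least two coordinates of $x$ lie in $2^j\Z$. We write $\T=\R/\Z$, and $\|y\|=\dist(y,\Z)$ for real $y$.

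\begin{lemma}\label{lem:test}
For every $0<\eta\le1$ there is an $\eta$-test set.
\end{lemma}

\begin{proof}
For $\eta=1$ take a ball. Let $\eta<1$. For each large $k$, pack $\approx2^{k(d-\eta)}$ disjoint balls of radius $3\cdot2^{-k}$ into $B_d(1/8)\cap\{2^{-(k+1)\eta}<\xi_1<2^{-k\eta}\}$. Let $S_0$ be the union of the concentric open balls of radius $2^{-k}$. The balls with $2^{-k}\ge r$ contribute $\lesssim r\sum2^{k(1-\eta)}\lesssim r^\eta$ to $|(\partial S_0)_r|$, and the others lie in a slab of width $r^\eta$. Hence $\cM_\eta(S_0)<\infty$.

If $2^{-k}\le|h|\le2^{1-k}$, at least half of each ball of radius $2^{-k}$ lies outside $S_0+h$. This gives \eqref{eq:test} for small $h$. The remaining $h$ are covered because the left side of \eqref{eq:test} is continuous, positive for $h\ne0$, and constant for large $h$.
\end{proof}

\subsection{Denjoy--Carleman cutoffs}\label{sec:cutoffs}
Let $L$ be admissible and $r>0$. We call a smooth function $f$ \emph{$(L,r)$-regular} on a set if, on that set,
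\[
|f|\le C,\qquad|\partial_l^nf|\le C(CL_n/r)^n\quad\text{for every coordinate $l$ and every }n\ge1 .
\]
By the Leibniz rule and the monotonicity of $L$, sums and products of boundedly many such functions are again $(L,r)$-regular, with a larger $C$.

We need a quadratic partition of unity with constants independent of $L$. Taking the sine and cosine of a cutoff does not provide this uniformity, so we use a spectral factorization.

\begin{lemma}\label{lem:cutoff}
For every admissible $L$ there are $(L,1)$-regular functions $\alpha,\beta:\R\to\C$ such that $|\alpha|^2+|\beta|^2=1$, with $(\alpha,\beta)=(0,1)$ on $(-\infty,1/4]$ and $(\alpha,\beta)=(1,0)$ on $[3/4,\infty)$.
\end{lemma}

\begin{proof}
Put $L_1'=L_1$ and $L'_{n+1}=L_n$. The numbers $a_n=1/(8L_n')$ have sum at most $1/4$. Let $\vartheta$ be the convolution of $\one_{[1/2,\infty)}$ with all the densities $(2a_n)^{-1}\one_{[-a_n,a_n]}$. Then $0\le\vartheta\le1$, $\vartheta=0$ on $(-\infty,1/4]$, and $\vartheta=1$ on $[3/4,\infty)$. Differentiating each of the first $n$ densities once gives $|\vartheta^{(n)}|\le(8L'_n)^n$.

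Extend $h=(3-2\vartheta)(1+2\vartheta)$ periodically from $[0,1]$. It is smooth, $3\le h\le4$, and $|h^{(n+1)}|\le(CL_n)^{n+1}$ for $n\ge1$. Let $O$ be the outer function on $\T$ with $|O|^2=h$. It is smooth, and both $O$ and $1/O$ have only nonnegative frequencies. We claim that $O$ is $(L,1)$-regular.

For $k\ge1$, let $\Delta_k$ be the Fourier multiplier whose symbol is the tent function supported on $[2^{k-1},2^{k+1}]$ and equal to $1$ at $2^k$. These operators are uniformly bounded on $L^\infty(\T)$. If $p$ is a trigonometric polynomial of degree less than $2^{k-1}$, then all frequencies of $p/\overline O$ are less than $2^{k-1}$. Since $O=h/\overline O$, it follows that
\[
\Delta_kO=\Delta_k\bigl((h-p)/\overline O\bigr).
\]
Favard's theorem \cite[Chapter~7]{DL} states that the uniform distance from $h$ to the trigonometric polynomials of degree less than $N$ is at most $\frac\pi2(2\pi N)^{-q}\|h^{(q)}\|_\infty$, for every $q\ge1$. Therefore
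\[
\|\Delta_kO\|_\infty\le C\min\{1,(CL_n2^{-k})^{n+1}\}.
\]
The function $O-\sum_k\Delta_kO$ has frequencies $0$ and $1$ only. Bernstein's inequality now proves the claim:
\[
\|O^{(n)}\|_\infty\le C^n+C\sum_{k\ge1}(C2^k)^n\min\{1,(CL_n2^{-k})^{n+1}\}\le(C'L_n)^n .
\]

Set $\theta=\vartheta^2(3-2\vartheta)$ and $b=\vartheta(1-\vartheta)O$. Since $1-\theta=(1-\vartheta)^2(1+2\vartheta)$, we have $|b|^2=\theta(1-\theta)$. The functions
\[
\alpha=\theta+i\sqrt2\operatorname{Re}b,\qquad\beta=1-\theta+i\sqrt2\operatorname{Im}b
\]
have all the stated properties.
\end{proof}

\begin{lemma}\label{lem:compose}
Let $f$ be $(L,1)$-regular on $\R$. Let $\tau$ be holomorphic on $|z|<\rho$, real for real $z$, and bounded by $2$. Then $f\circ\tau$ is $(L,\rho)$-regular at $0$.
\end{lemma}

\begin{proof}
To compute $(f\circ\tau)^{(n)}(0)$, we may replace $f$ by its Taylor polynomial of degree $n$ at $\tau(0)$. Cauchy's estimate and $n!/k!\le L_n^{n-k}$ then give
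\[
|(f\circ\tau)^{(n)}(0)|\le C\rho^{-n}\sum_{k=0}^n\frac{n!}{k!}(4CL_n)^k\le C(C'L_n/\rho)^n.\qedhere
\]
\end{proof}

\section{Wave packet bases on open sets}\label{sec:packets}

In this section $F$ is an arbitrary nonempty bounded open set. For each $j\in\Z$, fix an admissible sequence $L_j$ and the corresponding cutoffs $\alpha_j,\beta_j$ from Lemma~\ref{lem:cutoff}. Put
\[
\Lambda_{j,n}=\max\{L_{j,n},L_{j+1,n}\}.
\]

\begin{proposition}\label{prop:packets}
There are a family $\cG\subset C_c^\infty(F)$ of windows and rectangular lattices $\Gamma_g$ such that
\[
\{g(x)e^{i\xi\cdot x}:g\in\cG,\ \xi\in\Gamma_g\}
\]
is an orthonormal basis of $L^2(F)$. Each window has a generation $j\in\Z$ with $3\cdot2^j\le\diam F$, a depth $m\ge1$, and a scale $r_g=2^{j-m}$, and the following hold.
\begin{itemize}
\item[(W1)] The cells of $\Gamma_g$ have sides at most $2\pi/r_g$. There are finitely many windows of generation $j$ and depth $m$, and the densities $D_g$ of their lattices have sum $\lesssim4^{-m}|Y_j|$. Here the sets $Y_j\subset(\partial F)_{C2^j}$ partition $F$ up to a null set.
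\item[(W2)] $\supp g\subset(\partial F)_{C2^j}\cap(\Sigma_j)_{Cr_g}$.
\item[(W3)] $\|\partial_l^ng\|_2\le C(C\Lambda_{j,n}/r_g)^n$ for all $1\le l\le d$ and $n\ge1$.
\end{itemize}
\end{proposition}

We first build a basis on the torus whose elements vanish near the faces of codimension two. A copy of it is placed on each Whitney cube. A unitary operator then removes the jumps across the faces of codimension one.

\subsection{A basis on the torus}\label{sec:torus}
Let $\alpha,\beta$ be as in Lemma~\ref{lem:cutoff}. Define a smooth $1$-periodic function by $u(y)=\beta(6y-1)$ on $[0,1/2]$ and $u(y)=\alpha(6y-4)$ on $[1/2,1]$. Then $u=1$ for $\|y\|\le1/6$, $u=0$ for $\|y\|\ge1/3$, and $|u(y)|^2+|u(y+1/2)|^2=1$. With $\tilde u(y)=e^{2\pi iy}\overline{u(y+1/2)}$, the matrix
\[
\begin{pmatrix}u(y)&\tilde u(y)\\u(y+1/2)&\tilde u(y+1/2)\end{pmatrix}
\]
is unitary. Hence the functions $\sqrt2\,u(y)e^{4\pi ipy}$ and $\sqrt2\,\tilde u(y)e^{4\pi ipy}$, $p\in\Z$, form an orthonormal basis of $L^2(\T)$. Put $v_0=1$ and, for $k\ge1$,
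\[
v_k(y)=\sqrt2\,v_{k-1}(y)u(2^{k-1}y),\qquad w_k(y)=\sqrt2\,v_{k-1}(y)\tilde u(2^{k-1}y).
\]
By induction, $\{v_ke^{2\pi i2^kpy}\}_p$ and $\{w_ke^{2\pi i2^kpy}\}_p$ are orthonormal bases of spaces $V_k$ and $W_k$ with $V_{k-1}=V_k\oplus W_k$. Indeed, they are the images of the preceding basis under the isometry $f\mapsto v_{k-1}f(2^{k-1}\,\cdot)$ of $L^2(\T)$ onto $V_{k-1}$. A second induction shows, for $k\ge1$, that $v_k(y)=2^{k/2}u(2^{k-1}y)$ when $\|y\|\le2^{-k}$, and that
\begin{equation}\label{eq:supports}
\supp v_k\subset\{\|y\|\le\tfrac232^{-k}\},\qquad\supp w_k\subset\{\tfrac132^{-k}\le\|y\|\le\tfrac432^{-k}\}.
\end{equation}
Thus $2^{-k/2}v_k$ and $2^{-k/2}w_k$ are $(L,2^{-k})$-regular. Moreover $\bigcap_kV_k=\{0\}$, so $V_m=\bigoplus_{k>m}W_k$ for all $m\ge0$.

Let $m\ge1$, and let $\bk\in\{1,\dots,m\}^d$ have at least two entries equal to $m$. Write $|\bk|=\sum_lk_l$. A \emph{model window} of type $\bk$ and depth $m$ is either the function $w_{k_1}\otimes\dots\otimes w_{k_d}$, or a function obtained from it by replacing the $i$th factor by $v_m$, for one index $i$ with $k_i=m$. In the second case we say that the window \emph{crosses direction $i$}.

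\begin{lemma}\label{lem:model}
The functions $\phi(y)e^{2\pi ip\cdot y}$, where $\phi$ is a model window of some type $\bk$ and $p\in\prod_l2^{k_l}\Z$, form an orthonormal basis of $L^2(\T^d)$. If $\phi$ has depth $m$, then $2^{-|\bk|/2}\phi$ is $(L,2^{-m})$-regular, its support in $\T^d$ has measure $\lesssim2^{-|\bk|}$, and
\[
\tfrac132^{-m}\le\dist(y,\Sigma_0)\le2^{1-m}\qquad\text{for }y\in\supp\phi .
\]
Also, $\phi$ vanishes near $\{y_l\in\Z\}$ unless it crosses direction $l$. The sum of $2^{-|\bk|}$ over all model windows of depth $m$ is $\lesssim4^{-m}$.
\end{lemma}

\begin{proof}
Start from $L^2(\T^d)=\bigoplus W_{k_1}\otimes\dots\otimes W_{k_d}$. Keep the summands whose largest index occurs at least twice. In each other summand the largest index occupies a unique position $i$. Fix $i$ and the remaining indices, let $m$ be their maximum, and sum over $k_i>m$. This produces the factor $V_m$ in position $i$, and proves the first assertion. The support properties follow from \eqref{eq:supports}. In the last sum, two indices equal $m$, and each of the others contributes a convergent geometric series.
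\end{proof}

\subsection{A Whitney decomposition}
Let $G_j$ be the union of the cubes $Q\in\cD_j$ whose closed concentric triple lies in $F$. Then $\bigcup_jG_j=F$, and
\begin{equation}\label{eq:nested}
\text{every cube of $\cD_j$ that meets $G_{j+1}$ is contained in $G_j$.}
\end{equation}
Indeed, if $Q\in\cD_j$ meets $Q'\in\cD_{j+1}$, then $3Q\subset3Q'$. Let $\cW_j$ be the finite family of cubes of $\cD_j$ contained in $G_j$ but not in $G_{j+1}$, and let $Y_j$ be their union. The cubes of $\bigcup_j\cW_j$ tile $F$. The triple of the parent of a cube in $\cW_j$ is not contained in $F$, so $Y_j\subset(\partial F)_{C2^j}$. By \eqref{eq:nested}, $\partial G_j\subset Y_j$.

A \emph{$j$-face in direction $i$} is a face of a cube of $\cD_j$ that has codimension one and is perpendicular to $e_i$. The words left and right refer to the coordinate $x_i$. A \emph{run} of $G_j$ in direction $i$ is a maximal string of cubes $Q,Q+2^je_i,\dots,Q+p2^je_i$ of $\cD_j$ contained in $G_j$. We call its two end faces \emph{partners}. Every $j$-face in $\partial G_j$ has exactly one partner.

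For each $i$ we define a permutation $\pi_i$ of $\cW_j$. If $Q+2^je_i\in\cW_j$, put $\pi_iQ=Q+2^je_i$. Otherwise the right face of $Q$ is either the right end of a run of $G_j$, or part of the left end of a run of $G_{j+1}$. In both cases, let $\pi_iQ$ be the translate of $Q$ along $e_i$ whose left face lies in the partner of that end. In the first case $\pi_iQ$ lies in $G_j$ and meets $\partial G_j$. In the second case it meets $G_{j+1}$ without lying in it. By \eqref{eq:nested}, $\pi_iQ\in\cW_j$ in both cases. The left face of $\pi_iQ$ determines $Q$, so $\pi_i$ is a permutation.

A cyclic shift is a product of two reflections. Treating each cycle separately, we write
\begin{equation}\label{eq:involutions}
\pi_i=\pi_i'\circ\pi_i'',
\end{equation}
where $\pi_i'$ and $\pi_i''$ are involutions of $\cW_j$ that move cubes only along $e_i$.

\subsection{Swapping faces}
Let $f$ be the $j$-face $\{x_i=z,\ a_l\le x_l\le a_l+2^j\text{ for }l\ne i\}$. When $a_l<x_l<a_l+2^j$ for all $l\neq i$, put
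\[
\rho_f(x)=\Bigl(\sum_{l\ne i}\Bigl(\frac1{x_l-a_l}+\frac1{a_l+2^j-x_l}\Bigr)\Bigr)^{-1},\qquad\tau_f(x)=\frac{x_i-z}{\rho_f(x)} .
\]
The \emph{collar} of $f$ is $K_f=\{0<\tau_f<1\}$. It has depth at most $2^{j-2}$ and lies in the interior of the cube of $\cD_j$ to the right of $f$. Its points are strictly closer to $f$ than to any other face of that cube. Hence distinct $j$-faces, in any directions, have disjoint collars.

Let $f'=f+te_i$ be another $j$-face. The \emph{swap} of $f$ and $f'$ is the unitary operator that leaves a function $\varphi$ unchanged outside $K_f\cup K_{f'}$ and, for $x\in K_f$, acts by
\[
\begin{pmatrix}\varphi(x)\\\varphi(x+te_i)\end{pmatrix}\longmapsto
\begin{pmatrix}\alpha_j(\tau)&-\overline{\beta_j(\tau)}\\\beta_j(\tau)&\overline{\alpha_j(\tau)}\end{pmatrix}
\begin{pmatrix}\varphi(x)\\\varphi(x+te_i)\end{pmatrix},\qquad\tau=\tau_f(x).
\]
The order of $f$ and $f'$ is chosen arbitrarily. At each point, the new function is a combination of at most two values of $\varphi$, taken at points congruent modulo $2^j\Z^d$.

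\begin{lemma}\label{lem:swap}
The swap of two $j$-faces $f,f'$ has the following properties.
\begin{itemize}
\item[(S1)] Its coefficients are smooth off $f\cup f'$. They are $(L_j,r)$-regular at all points off $f\cup f'$ whose distance from $\Sigma_j$ is at least $r/3$.
\item[(S2)] Let $x_0\notin\Sigma_j$ lie on a $j$-face. If this face is not $f$ or $f'$, the swap is the identity near $x_0$. Otherwise, near $x_0$, the swap is the identity on the left of the face. On the right, it replaces $\varphi$ by the translate of $\varphi$ from the right of the other face, multiplied by a sign that depends only on the face.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix is a signed interchange for $\tau\le1/4$ and the identity for $\tau\ge3/4$. Since $\rho_f$ tends to zero at the edges of $f$, the closure of $\{0<\tau_f\le3/4\}$ is contained in $K_f\cup f$. This proves (S2), and shows that the coefficients are locally constant off the two faces and their collars.

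If $x\in K_f$, then $\dist(x,\Sigma_j)\le2d\rho_f(x)$. When one coordinate of $x$ is changed by a complex number of modulus less than $\rho_f(x)/2$, the function $\tau_f$ remains holomorphic and bounded by $2$. Lemma~\ref{lem:compose} now gives (S1).
\end{proof}

Let $U_1$ perform the swaps of all pairs of partners, for all $j$ and in all directions. For $j<j'$, property \eqref{eq:nested} gives $\dist(\partial G_j,G_{j'})\ge2^{j'-1}>2^{j-2}+2^{j'-2}$. Consequently these collars are pairwise disjoint, they meet none of the sets $\partial G_j$, and the collars attached to $\partial G_j$ have positive distance from every other $\partial G_{j'}$. For the same reason, only collars attached to $\partial G_j$ or $\partial G_{j+1}$ can meet $Y_j$. Each of these collars has its closure in $F$, by the definition of $G_j$.

Let $U_2$ swap the left faces, in direction $i$, of $Q$ and $Q'$ for every transposition $(Q\ Q')$ of $\pi_i'$, for all $i$ and $j$. These collars lie in the Whitney cubes and are pairwise disjoint. Define $U_3$ in the same way from the $\pi_i''$. Then
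\[
U=U_1U_2U_3
\]
is unitary on $L^2(F)$, and $U_2,U_3$ preserve each $L^2(Y_j)$. On $L^2(Y_j)$, the operator $U$ involves only translations in $2^j\Z^d$. Hence
\begin{equation}\label{eq:commute}
U(p\varphi)=p\,U\varphi\qquad\text{if $\varphi\in L^2(Y_j)$ and $p$ is bounded and $2^j\Z^d$-periodic.}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:packets}}
Fix $Q\in\cW_j$ and a direction $i$. By (S2) and \eqref{eq:involutions}, $U_2U_3$ carries the values just to the right of the left face of $Q$ to the right of the left face of $\pi_iQ$. If $Q+2^je_i\in\cW_j$, this is the right face of $Q$. If not, $U_1$ carries these values on to the right of the right face of $Q$. Let $(-1)^{\epsilon_i}$, with $\epsilon_i\in\{0,1\}$, be the product of the signs in the interchanges just described. The vector $\epsilon=(\epsilon_i)$ depends only on $Q$.

For each model window $\phi$ built from $\alpha_j,\beta_j$, of type $\bk$ and depth $m$, define
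\[
\phi_Q(x)=2^{-jd/2}\phi(2^{-j}x)e^{i\pi2^{-j}\epsilon\cdot x},\qquad g=U(\one_Q\phi_Q),\qquad\Gamma_g=2\pi\prod_l2^{k_l-j}\Z .
\]
By Lemma~\ref{lem:model}, the functions $\one_Q\phi_Qe^{i\xi\cdot x}$, $\xi\in\Gamma_g$, form an orthonormal basis of $L^2(F)$ as $Q$ and $\phi$ vary. By \eqref{eq:commute}, their images under $U$ are the functions $ge^{i\xi\cdot x}$. Since $D_g=(2\pi)^{-d}2^{-|\bk|}|Q|$, the same lemma gives (W1).

Each $U_a$ spreads a cube of $\cW_j$ over boundedly many cubes of $\cD_j$. Thus $g$ is supported in boundedly many such cubes. Its support also lies in the periodic set $\supp\phi_Q$, and in the union of $Y_j$ with the closed collars attached to $\partial G_j\cup\partial G_{j+1}$. It is therefore a compact subset of $F$ of measure $\lesssim2^{jd-|\bk|}$, and (W2) holds.

We next show that $g$ is smooth. Put $g_0=U_2U_3(\one_Q\phi_Q)$. Both $g_0$ and $g$ are smooth off the $j$-faces and vanish outside $\supp\phi_Q$. If $\phi$ crosses no direction, they vanish near all $j$-faces and there is nothing to prove. Suppose that $\phi$ crosses direction $i$. Then both functions vanish near $\Sigma_j$ and near the $j$-faces in the other directions. By (S2), near the $j$-faces in direction $i$ the function $g_0$ vanishes except for two pieces:
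\begin{itemize}
\item on the left of the right face of $Q$, it equals $\phi_Q$;
\item on the right of the left face of $\pi_iQ$, it is a signed translate of $\phi_Q$ from the right of the left face of $Q$.
\end{itemize}
If $Q+2^je_i\in\cW_j$, the two pieces are adjacent, and the second equals
\begin{equation}\label{eq:match}
(-1)^{\epsilon_i}\phi_Q(x-2^je_i)=\phi_Q(x).
\end{equation}
Thus $g_0$ is smooth and vanishes near $\partial G_j\cup\partial G_{j+1}$, so $g=U_1g_0$ is smooth by (S1). If $Q+2^je_i\notin\cW_j$, both faces lie in $\partial G_j\cup\partial G_{j+1}$. Off this set $g_0$ is smooth, and hence so is $g$. Near this set, $U_1$ fixes the first piece and moves the second to the right of the right face of $Q$, where it becomes \eqref{eq:match}. So $g$ is smooth in this case too.

Finally, off the $j$-faces, $g$ is locally a sum of boundedly many terms. Each is a product of a translate of $\phi_Q$ and at most three coefficients of swaps of $j$-faces or $(j+1)$-faces, all evaluated at points congruent modulo $2^j\Z^d$. On $\supp\phi_Q$, these points have distance at least $r_g/3$ from $\Sigma_j\supset\Sigma_{j+1}$. By (S1) and Lemma~\ref{lem:model}, $2^{(jd-|\bk|)/2}g$ is $(\Lambda_j,r_g)$-regular. Combined with the bound on $|\supp g|$, this proves (W3).\qed

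\section{Fourier localization and energy concentration estimates}\label{sec:energy}

We now assume the hypotheses of Theorem~\ref{thm:main}. Since $|\partial\Omega|=0$, we may work on the interior $F$ of $R\Omega$. It satisfies
\begin{equation}\label{eq:tube}
|(\partial F)_r|\lesssim\cM_\gamma(\Omega)R^{d-\gamma}r^\gamma,\qquad0<r\le CR .
\end{equation}
Extend the profile to all $j\in\Z$ by repeating its first and last rows, and apply Proposition~\ref{prop:packets}. Only generations $j<J$ occur. By \eqref{eq:tube} and a shift of the index $j$,
\begin{equation}\label{eq:sum}
\sum_{j=0}^{J-1}|(\partial F)_{C2^j}|\min\{1,2^{-j}\Lambda_{j,n}\}^\eta\lesssim\cM_\gamma(\Omega)H_{\gamma,\eta}(\bL,R,n).
\end{equation}

Let $n\ge n_0$, and let $K$ be a large dimensional constant, to be fixed by the requirements below. For a window of generation $j$, put
\[
\lambda_{g,n}=C_0\Lambda_{j,n}/r_g .
\]
By (W3) and Plancherel's theorem, the energy of $\widehat g$ in $\{|\zeta|\ge\lambda_{g,n}\}$ is at most $C(C/C_0)^{2n}$. Also, $\sum_gD_g\lesssim|F|\lesssim e^{dn}$. We may therefore choose $C_0=C_0(d,K)\ge2\pi\sqrt d$ so that
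\begin{equation}\label{eq:tail}
\sum_{g\in\cG}D_g\int_{|\zeta|\ge\lambda_{g,n}}|\widehat g(\zeta)|^2\,d\zeta\le e^{-Kn}.
\end{equation}
Call $g$ \emph{$n$-coarse} if $\lambda_{g,n}\le1$, and \emph{$n$-fine} otherwise. Coarse windows have $r_g\ge1$. Comparing lattice points with their cells gives, for every set $E$,
\begin{equation}\label{eq:lattice}
\#(\Gamma_g\cap E)\le D_g\,|E_{2\pi\sqrt d/r_g}| .
\end{equation}

We \emph{retain} the finitely many packets $ge^{i\xi\cdot x}$ with $r_g\ge1$ and $|\xi|\le2$. Let $Z$ be the closed span of the other packets, and let $\Pi$ be the orthogonal projection onto $Z$. The basis in Theorem~\ref{thm:main} will consist of the retained packets and a new basis of $Z$.

\subsection{Analysis of the retained packets}

\begin{lemma}\label{lem:retained}
For every $S$ as in Theorem~\ref{thm:main} and every $n\ge n_0$, the retained packets have a partition for which the left side of \eqref{eq:energy} is at most $e^{-2n}/2$ and
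\[
\#\cI_3\lesssim\cM_\gamma(\Omega)\cM_\eta(S)H_{\gamma,\eta}(\bL,R,n).
\]
\end{lemma}

\begin{proof}
Put the retained packet $ge^{i\xi\cdot x}$ in $\cI_3$ if $g$ is $n$-fine or $\dist(\xi,\partial S)\le\lambda_{g,n}$. Put each other retained packet in $\cI_2$ if $\xi\in S$, and in $\cI_1$ if $\xi\notin S$. For these packets, the ball of radius $\lambda_{g,n}$ about $\xi$ lies in $S$ or in its complement, respectively. By \eqref{eq:lattice}, each window has $\lesssim D_g$ retained packets. So \eqref{eq:tail} bounds the total error by $Ce^{-Kn}$, which is at most $e^{-2n}/2$ for large $K$.

Again by \eqref{eq:lattice}, a window of generation $j$ and depth $m$ contributes
\[
\lesssim\cM_\eta(S)D_g\min\{1,\lambda_{g,n}\}^\eta\lesssim\cM_\eta(S)D_g\,2^m\min\{1,2^{-j}\Lambda_{j,n}\}^\eta
\]
elements to $\cI_3$. The factor $4^{-m}$ in (W1) makes the sum over $m$ converge. Retained packets have $0\le j<J$, so \eqref{eq:sum} finishes the proof.
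\end{proof}

\subsection{Analysis of the complementary space}
Write $\mathbf e_\zeta(x)=(2\pi)^{-d/2}\one_F(x)e^{i\zeta\cdot x}$, so that $\widehat\psi(\zeta)=\langle\psi,\Pi\mathbf e_\zeta\rangle$ for $\psi\in Z$.

\begin{lemma}\label{lem:complement}
For each $n\ge n_0$ there is a subspace $X_n\subset Z$ such that
\[
\dim X_n\lesssim\cM_\gamma(\Omega)H_{\gamma,1}(\bL,R,n),\qquad\int_{B_d(1)}\dist(\Pi\mathbf e_\zeta,X_n)^2\,d\zeta\le\tfrac12e^{-2n}.
\]
For $n>R$, it is the image under $\Pi$ of the polynomials on $F$ of degree less than $q_n$, where $q_n\to\infty$.
\end{lemma}

\begin{proof}
For $|\zeta|\le1$, the Taylor polynomial of $e^{i\zeta\cdot x}$ of degree $q-1$ at the center of a ball of radius $\rho$ has error at most $(e\rho/q)^q$ on that ball.

If $n>R$, take $q_n=\lceil C_1n/\log(2+n/R)\rceil$. For large $C_1$ we have $q_n/(eR)\ge(2+n/R)^{1/2}$, so the error on $B_d(R)$ is at most $e^{-C_1n/2}$. Since $|F|\lesssim e^{dn}$, both estimates follow.

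Now let $n\le R$. Let $\Pi_n$ be the projection onto the closed span of the packets in $Z$ whose windows are $n$-fine. The other packets in $Z$ have $\lambda_{g,n}\le1$ and $|\xi|>2$. For each such $g$, the balls $B_d(1)-\xi$ lie in $\{|\zeta|>1\}$ and have overlap $\lesssim D_g$, by \eqref{eq:lattice}. Hence \eqref{eq:tail} gives
\begin{equation}\label{eq:coarse}
\int_{B_d(1)}\|(\Pi-\Pi_n)\mathbf e_\zeta\|^2d\zeta=\sum_{g\ n\text{-coarse}}\ \sum_{\xi\in\Gamma_g,\,|\xi|>2}\int_{B_d(1)}|\widehat g(\zeta-\xi)|^2d\zeta\lesssim e^{-Kn}.
\end{equation}

Tile $\R^d$ by a grid of cubes of side $n$. Let $E$ be the union of those that meet the support of an $n$-fine window. By (W2), the cubes arising from generations with $2^j\le n$ lie in $(\partial F)_{Cn}$. If $2^j>n$, an $n$-fine window of generation $j$ has $r_g<C_0\Lambda_{j,n}$, and $n\le\Lambda_{j,n}$. The cubes arising from this generation therefore lie in $(\partial F)_{C2^j}\cap(\Sigma_j)_{C\Lambda_{j,n}}$. The set $(\Sigma_j)_{C\Lambda_{j,n}}$ occupies a proportion $\lesssim\min\{1,2^{-j}\Lambda_{j,n}\}^2$ of each cube of $\cD_j$. Consequently
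\[
|E|\lesssim|(\partial F)_{Cn}|+\sum_{j=0}^{J-1}|(\partial F)_{C2^j}|\min\{1,2^{-j}\Lambda_{j,n}\}^2\lesssim\cM_\gamma(\Omega)H_{\gamma,1}(\bL,R,n).
\]
Here the first term is controlled by \eqref{eq:tube} and the summand $j=\lfloor\log_2n\rfloor$ of \eqref{eq:H}.

Consider the functions on $F$ that vanish off $E$ and are polynomials of degree less than $C_1n$ on each grid cube of $E$. Let $X_n$ be the image of this space under $\Pi_n$. Then $\dim X_n\lesssim|E|$. Since $\Pi_n\mathbf e_\zeta=\Pi_n(\one_E\mathbf e_\zeta)$, Taylor approximation on each cube gives
\[
\dist(\Pi_n\mathbf e_\zeta,X_n)\le|F|^{1/2}(e\sqrt d/C_1)^{C_1n}.
\]
Together with \eqref{eq:coarse}, this proves the lemma when $K$ and the integer $C_1$ are large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $Z$ has finite codimension, $\dim X_n\to\infty$. For each $k\ge0$ for which it exists, let $n(k)$ be the largest $n\ge n_0$ with $\dim X_n\le2^k$. Apply the Gram--Schmidt process to spanning sets of the spaces $X_{n(k)}$, in order of increasing $k$. Since $n(k)\to\infty$ and polynomials are dense in $L^2(F)$, this gives an orthonormal basis of $Z$. Let $\Psi$ be its union with the retained packets. This basis does not depend on $S$, $\eta$ or $\varepsilon$.

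Given $S$ and $\varepsilon$, define $n$ by \eqref{eq:n} and partition the retained packets by Lemma~\ref{lem:retained}. Let $k\ge0$ be least with $\dim X_n\le2^k$; then $n(k)\ge n$. Put the first $2^{k+1}$ basis vectors of $Z$ in $\cI_3$, and the others in $\cI_1$. The latter are orthogonal to $X_{n(k)}$. By Bessel's inequality and Lemma~\ref{lem:complement}, their total energy in $S$ is at most
\[
\int_{B_d(1)}\dist(\Pi\mathbf e_\zeta,X_{n(k)})^2\,d\zeta\le\tfrac12e^{-2n}.
\]
The whole error is thus at most $e^{-2n}\le\varepsilon^2$. Finally, $2^{k+1}\le4\dim X_n+2$ and $1\lesssim H_{\gamma,1}\le H_{\gamma,\eta}$, so $\#\cI_3$ satisfies the stated bound.\qed

\section{Proof of Theorems~\ref{thm:converse} and~\ref{thm:translate}}\label{sec:lower}

In this section $\Psi$ is a unit-norm frame for $L^2(B_d(R))$ with bounds $A,B$, and $\mu_\nu$ is the probability measure $|\widehat{\psi_\nu}(\xi)|^2d\xi$. The upper frame bound, applied to exponentials, gives
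\begin{equation}\label{eq:bessel}
\sum_\nu\mu_\nu(E)\le B(2\pi)^{-d}|B_d(R)|\,|E| .
\end{equation}
For every $K>0$, summing separately over $\cI_1$, $\cI_2$ and $\cI_3$ gives
\begin{equation}\label{eq:basic}
\sum_\nu\min\{1,\ K\mu_\nu(S),\ K\mu_\nu(\R^d\setminus S)\}\le N_\Psi(S,\varepsilon)+K\varepsilon^2 .
\end{equation}

\subsection{A quantitative Denjoy--Carleman lemma}
The next lemma is a form of the classical logarithmic integral argument.

\begin{lemma}\label{lem:DC}
Let $\rho>0$. Suppose that $\|\sigma\|_{L^1(\R)}\le1$ and $\int e^{it\xi}\sigma(\xi)\,d\xi=0$ for all $t\ge\rho$. Let $I_n$ be intervals with half-lengths $0<\ell_1=\dots=\ell_{n_0}\le\ell_{n_0+1}\le\cdots$ such that $\int_{\R\setminus I_n}|\sigma|\le e^{-n/2}$ for all $n\geq1$. If $\sum_n1/\ell_n>16\rho$, then $|\int\sigma|\le Ce^{-n_0/16}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Choose $M\ge n_0$ with $T:=\sum_{n\le M}1/\ell_n\ge16\rho$, and put $\omega=\frac14\sum_{n\le M}\one_{\R\setminus I_n}$. If $\omega(\xi)=k/4>0$, then $\xi\notin I_n$ for some $n\ge k$. Thus $\int_{\{\omega=k/4\}}|\sigma|\le Ce^{-k/2}$, and so $\int|\sigma|e^\omega\le C$.

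Let $y=\ell_1$, and let $p_y$ be the Poisson kernel of the upper half-plane at height $y$. At every point,
\[
p_y*\omega\ge\frac14\sum_{n\le M}\frac2\pi\arctan\frac y{\ell_n}\ge\frac{yT}8 .
\]
The function $h=e^{i\rho\xi}\sigma$ belongs to the Hardy space $H^1$ of the upper half-plane. Hence $\log|p_y*h|\le p_y*\log|h|$; see \cite[Chapter~II]{Ga}. By Jensen's inequality,
\[
|p_y*h|\le e^{-p_y*\omega}\,\bigl(p_y*(|h|e^\omega)\bigr),\qquad\text{so}\qquad\|p_y*h\|_1\le Ce^{-yT/8}.
\]
Since $\int e^{-i\rho\xi}(p_y*h)\,d\xi=e^{-\rho y}\int\sigma$, we obtain $|\int\sigma|\le Ce^{\rho y-yT/8}\le Ce^{-yT/16}$. It remains to note that $yT\ge n_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
Constants now depend on $d,\eta,S_0,A,B$, and $R$ is large. Put $\kappa=1/20$. In Steps 1--4 we bound $N^*_\Psi(\varepsilon)$ from below by the first term of \eqref{eq:H}, with $\gamma=1$. That term is $\lesssim R^d$ for every profile, and $N^*_\Psi(\varepsilon)\ge N^*_\Psi(1/2)$. In those steps we may therefore assume that $N^*_\Psi(1/2)\le R^d$.

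\medskip\noindent\emph{Step 1: Many frame elements reach each boundary layer.}
Call $\nu$ \emph{heavy} if $\mu_\nu(B_d(3/4))\ge R^{-\kappa}$, and \emph{light} otherwise. By \eqref{eq:bessel}, there are $\lesssim R^{d+\kappa}$ heavy indices. If $|h|\le5/8$, then $S_0+h\subset B_d(3/4)$, and \eqref{eq:basic} with $K=R^\kappa$ and $\varepsilon=1/2$ gives $\sum_{\text{light}}\mu_\nu(S_0+h)\lesssim R^{d-\kappa}$. Integrating in $h$, we find
\begin{equation}\label{eq:light}
\sum_{\nu\text{ light}}\mu_\nu(B_d(1/2))\lesssim R^{d-\kappa}.
\end{equation}

Let $\cJ=\{j:R^{1-\kappa/2}\le2^j\le R/4\}$. For $j\in\cJ$, put
\[
E^j=\{x:R-2^j\le|x|\le R,\ x_1\ge R/2\}.
\]
We claim that there are at least $c_1R^{d-1}2^j$ heavy indices with
\begin{equation}\label{eq:reach}
\|\psi_\nu\|_{L^2(E^j)}\ge R^{-\kappa}.
\end{equation}
Choose a Lipschitz function $0\le\chi\le1$ supported in $E^j$, with $\|\chi\|_2^2\gtrsim R^{d-1}2^j$ and $|\nabla\chi|\lesssim2^{-j}$. Let $T\varphi=B_{B_d(1/4)}(\chi\varphi)$. The lower frame bound, applied to the functions $\chi e^{i\xi\cdot x}$, gives
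\[
\sum_\nu\|T\psi_\nu\|^2\gtrsim R^{d-1}2^j\ge R^{d-\kappa/2}.
\]
For $T'=T(I-B_{B_d(1/2)})$, the upper frame bound gives
\[
\sum_\nu\|T'\psi_\nu\|^2\le B\|T'\|_{\mathrm{HS}}^2\lesssim\int_{|\zeta|\ge1/4}|\widehat\chi|^2\lesssim\|\nabla\chi\|_2^2\lesssim R^{d-1}.
\]
With \eqref{eq:light}, this shows that the light indices contribute $\lesssim R^{d-\kappa}$ to $\sum\|T\psi_\nu\|^2$. The heavy indices that fail \eqref{eq:reach} contribute $\lesssim R^{d+\kappa}R^{-2\kappa}=R^{d-\kappa}$. Each remaining index contributes at most $1$, and the claim follows.

\medskip\noindent\emph{Step 2: These elements are spread in frequency.}
For $n\ge n_0$, let $\ell_\nu(n)>0$ be the least radius of a closed ball of $\mu_\nu$-measure at least $1-e^{-n}$. For $n<n_0$, put $\ell_\nu(n)=\ell_\nu(n_0)$. We show that \eqref{eq:reach} implies
\begin{equation}\label{eq:spread}
\sum_{n\ge1}\frac1{\ell_\nu(n)}\le32\cdot2^j .
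\end{equation}
Let $\varphi$ be the $L^2$-normalization of $\one_{E^j}\psi_\nu$, and put $\sigma(\xi_1)=\int\widehat{\psi_\nu}\,\overline{\widehat\varphi}\,d\xi_2\cdots d\xi_d$. Then
\[
\int e^{it\xi_1}\sigma(\xi_1)\,d\xi_1=\langle\psi_\nu(\cdot+te_1),\varphi\rangle .
\]
This is at least $R^{-\kappa}$ for $t=0$. It vanishes for $t\ge2^{j+1}$, because then $|x+te_1|^2\ge(R-2^j)^2+tR>R^2$ on $E^j$. Let $I_n$ be the projection to the first axis of a ball defining $\ell_\nu(n)$. The Cauchy--Schwarz inequality gives $\|\sigma\|_1\le1$ and $\int_{\R\setminus I_n}|\sigma|\le e^{-n/2}$. If \eqref{eq:spread} failed, Lemma~\ref{lem:DC} would give $R^{-1/20}\le CR^{-1/16}$, which is false for large $R$.

\medskip\noindent\emph{Step 3: Spread elements are exceptional for many translates.}
Fix $\varepsilon$, let $n$ be as in \eqref{eq:n}, and let $\nu$ be heavy. Choose a random point $\xi$ according to $\mu_\nu$ conditioned on $B_d(3/4)$. Then choose $\xi'$ according to $\mu_\nu$ conditioned on $\{|\xi'-\xi|>\ell_\nu(n)/2\}$. Both conditioning sets have measure at least $e^{-n}$, so the laws of $\xi$ and $\xi'$ are both at most $e^n\mu_\nu$. For every $S$, therefore,
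\[
\mathbb P(\xi\in S,\ \xi'\notin S)\le\min\{1,\ e^n\mu_\nu(S),\ e^n\mu_\nu(\R^d\setminus S)\}.
\]
Take $S=S_0+h$ and integrate over $|h|\le7/8$. This range contains every $h$ with $\xi\in S_0+h$. By \eqref{eq:test}, the left side integrates to
\[
\mathbb E\,|S_0\setminus(S_0+\xi-\xi')|\gtrsim\min\{1,\ell_\nu(n)\}^\eta .
\]
Summing over $\nu$, and using \eqref{eq:basic} and $e^n\varepsilon^2\le eR$, we obtain
\begin{equation}\label{eq:widths}
\sum_{\nu\text{ heavy}}\min\{1,\ell_\nu(n)\}^\eta\lesssim N^*_\Psi(\varepsilon)+R .
\end{equation}

\medskip\noindent\emph{Step 4: The profile.}
Taking $j\in\cJ$ in increasing order, use Step 1 to select pairwise disjoint sets $\cN_j$, each consisting of $\lfloor c_1R^{d-1}2^{j-1}\rfloor$ heavy indices that satisfy \eqref{eq:reach}. This is possible because the earlier sets contain at most $c_1R^{d-1}2^{j-1}$ indices in total. Define
\[
\frac1{L_{j,n}}=\frac1{32\cdot2^j\,\#\cN_j}\sum_{\nu\in\cN_j}\frac1{\ell_\nu(n)},\qquad j\in\cJ,\quad n\ge1 .
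\]
These sequences are admissible by \eqref{eq:spread}. For each $n$, Markov's inequality shows that at least half of the indices in $\cN_j$ have $\ell_\nu(n)\ge2^{-j}L_{j,n}/64$. Hence \eqref{eq:widths} yields
\begin{equation}\label{eq:partial}
R^{d-1}\sum_{j\in\cJ}2^j\min\{1,2^{-j}L_{j,n}\}^\eta\lesssim N^*_\Psi(\varepsilon)+R .
\end{equation}
Since $L_{j,n}\ge n\ge\log R$, the largest $j$ alone contributes $\gtrsim R^{d-\eta}(\log R)^\eta$. As $d-\eta\ge1$, the term $R$ on the right can be absorbed.

It remains to define the other rows. We have $\#\cJ\gtrsim J$ and $\max\cJ\ge J-3$. So there is a map $\iota:\{0,\dots,J\}\to\cJ$ that fixes $\cJ$ pointwise, has fibers of bounded size, and satisfies $\iota(j)\ge j-3$. Put $L_j=L_{\iota(j)}$. The function $t\mapsto t\min\{1,L/t\}^\eta$ is nondecreasing, and it at most doubles when $t$ doubles. Thus the sum over all $0\le j\le J$ is bounded by a constant times the sum in \eqref{eq:partial}.

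\medskip\noindent\emph{Step 5: The last term of \eqref{eq:H}.}
Let $K$ be a large constant. The first term of \eqref{eq:H} is $\gtrsim R^{d-1}\min\{n,R\}$, so it dominates the last one, up to a constant, when $n\le KR$. Suppose that $n>KR$. We then know that $N^*_\Psi(\varepsilon)\gtrsim R^d$.

Take an optimal partition for $S_0$. By \eqref{eq:bessel}, $\#\cI_2\lesssim R^d$. If $\varphi=B_{S_0}\varphi$ is a unit vector orthogonal to all $\psi_\nu$ with $\nu\in\cI_2\cup\cI_3$, then
\[
A\|P_{B_d(R)}\varphi\|^2\le\sum_{\nu\in\cI_1}|\langle\varphi,\psi_\nu\rangle|^2\le\varepsilon^2 .
\]
By the min--max principle, $T_{B_d(R),S_0}$ has at most $\#\cI_2+\#\cI_3\lesssim N^*_\Psi(\varepsilon)$ eigenvalues above $\delta=\varepsilon^2/A$. These eigenvalues do not increase when either set is made smaller. Fix axis-parallel cubes $Q\subset B_d(1)$ and $Q'\subset S_0$. By \cite[Theorem~1.1 and Proposition~1.2]{KL}, there is $a\ge4$ such that, for $\delta\le a^{-R}$, the number of eigenvalues of $T_{RQ,Q'}$ in $(\delta,1/2]$ is comparable to
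\[
\Bigl(\frac{\log(1/\delta)}{\log(R^{-1}\log(1/\delta))}\Bigr)^d .
\]
For large $K$ this applies, and $\log(1/\delta)\approx n$. The theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:translate}}
Constants now depend on $d,R,A,B$. Let $N$ denote the supremum in the statement, which we may assume finite. We test the frame against a function that is nonnegative in the ball but, because the sphere is curved, has a very small Fourier transform.

Choose a real $\chi\in C_c^\infty(-1,1)$ that is nonnegative and not identically zero on $(-1,0]$, and satisfies $\int t^k\chi(t)\,dt=0$ for $0\le k<d$. The moment conditions can be arranged by modifying $\chi$ on $(0,1)$. For small $\delta>0$, put $b(x)=\chi((|x|-R)/\delta)$.

Let $\sigma$ be surface measure on the unit sphere. The function $\widehat\sigma$ and all its derivatives are $O((1+|\xi|)^{-(d-1)/2})$; see \cite[Chapter~VIII]{St}. For $|r-R|\le1$, the $k$th derivative in $r$ of $r^{d-1}\widehat\sigma(r\xi)$ is therefore $O((1+|\xi|)^{k-(d-1)/2})$. Polar coordinates, Taylor's formula and the moment conditions give
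\begin{equation}\label{eq:bhat}
|\widehat b(\xi)|\lesssim\delta\,\min\{1,\delta(1+|\xi|)\}^d\,(1+|\xi|)^{-(d-1)/2}\le\delta^{(d+1)/2}.
\end{equation}

For a large integer $M$, put $f_\nu=B_{[0,M]^d}\psi_\nu$. Then $f_\nu(x)=\langle\psi_\nu,k_x\rangle$, where $(2\pi/M)^d|k_x|^2$ is a Fej\'er kernel centered at $x$. By the frame inequalities, $(2\pi/M)^d\sum_\nu|f_\nu(x)|^2$ lies between $A$ and $B$ times the integral of this kernel over $B_d(R)$. As $M\to\infty$, that integral converges boundedly and almost everywhere to $\one_{B_d(R)}(x)$. So, for $M$ large in terms of $\delta$,
\begin{equation}\label{eq:trace}
\sum_\nu\int b\,|f_\nu|^2\gtrsim\delta M^d,\qquad\sum_\nu\int|b|\,|f_\nu|^2\lesssim\delta M^d .
\end{equation}

For each of the $M^d$ unit cubes of $[0,M]^d$, choose a partition satisfying \eqref{eq:energy} with $\#\cI_3\le N$. By \eqref{eq:bessel}, $\#\cI_2\lesssim1$. Let $m_\nu$ be the number of cubes for which $\nu\notin\cI_1$. Write $f_\nu=u_\nu+v_\nu$, where $\widehat{u_\nu}$ is the restriction of $\widehat{\psi_\nu}$ to those cubes. Then
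\[
\sum_\nu m_\nu\lesssim(N+1)M^d,\qquad\sum_\nu\|v_\nu\|_2^2\le\varepsilon^2M^d .
\]
By \eqref{eq:bhat} and the Cauchy--Schwarz inequality,
\[
\Bigl|\int b\,|u_\nu|^2\Bigr|\le\|\widehat b\|_\infty\|\widehat{u_\nu}\|_1^2\lesssim\delta^{(d+1)/2}m_\nu .
\]
Also $\bigl||f_\nu|^2-|u_\nu|^2\bigr|\le2|f_\nu||v_\nu|+|v_\nu|^2$. Summing over $\nu$ and using both parts of \eqref{eq:trace}, we get
\[
\delta\lesssim\delta^{(d+1)/2}(N+1)+\delta^{1/2}\varepsilon+\varepsilon^2 .
\]
Take $\delta=K\varepsilon^2$ with $K$ so large that the last two terms can be absorbed. Then $N+1\gtrsim\varepsilon^{-(d-1)}$, which proves the theorem for small $\varepsilon$.\qed

\section{Proof of Corollary~\ref{cor:ball}}\label{sec:cor}

Splitting the sum at $2^j=L$ gives, for $L\ge1$,
\begin{equation}\label{eq:Phi}
R^{d-1}\sum_{j=0}^J2^j\min\{1,2^{-j}L\}^\eta\lesssim_\eta\Phi_\eta(L),
\end{equation}
and the two sides are comparable when $L\le R$. The function $\Phi_\eta$ is increasing, $\Phi_\eta(tL)\le t^\eta\Phi_\eta(L)$ for $t\ge1$, and $n^d\le\Phi_\eta(n)$ for $n\le R$.

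For the upper bounds we apply Theorem~\ref{thm:main} with $\Omega=B_d(1)$, $\gamma=1$, and all rows of the profile equal. For every integer $q\ge1$ and every $s>1$, the sequence
\[
L_k=\frac s{s-1}\max\{q,\ k^sq^{1-s}\}
\]
is admissible. The choice $q=n_0$ proves (a). For a given $\varepsilon$, the choice $q=n$, $s=2$ proves the first upper bound in (b). The second follows from the sequence $L_k=Ck\max\{1,k/R\}\log R$, which is admissible for a large absolute constant $C$.

The first lower bound in (b) follows from Theorem~\ref{thm:converse}, the inequality $L_{j,n}\ge n$, and the comparability in \eqref{eq:Phi}. For the second, suppose that $N^*_\Psi(\varepsilon)\le K\Phi_\eta(n)$ whenever $n\le R$. We may assume that $K\le\log R$. Let $\bL$ be the profile from Theorem~\ref{thm:converse}, and consider the integers $n_0\le n\le R^{1/4}$. Each of them arises from some $\varepsilon$, and their reciprocals have sum $\gtrsim\log R$.

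If $\eta<1$, the summand $j=J$ gives $\min\{2^J,L_{J,n}\}\lesssim K^{1/\eta}n$. For large $R$ this forces $L_{J,n}\lesssim K^{1/\eta}n$. Since $\sum_n1/L_{J,n}\le1$, we conclude that $K^{1/\eta}\gtrsim\log R$.

If $\eta=1$, then $\sum_{J/2\le j\le J}\min\{2^j,L_{j,n}\}\lesssim KnJ$. The right side is $o(R^{1/2})$, so each minimum equals $L_{j,n}$. By the Cauchy--Schwarz inequality,
\[
\sum_{J/2\le j\le J}\frac1{L_{j,n}}\gtrsim\frac J{Kn}.
\]
Summing over $n$ and using admissibility gives $J\gtrsim J(\log R)/K$. Hence $K\gtrsim\log R$.\qed

\begin{thebibliography}{99}

\bibitem{Az} A.~Azimifard, \emph{Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets}, arXiv:2610.09406 (2026).

\bibitem{AHIM} R.~Azimifard, K.~Hughes, A.~Israel and A.~Mayeli, \emph{Plunge bounds for Fourier concentration on Minkowski regular domains}, arXiv:2612.33822 (2026).

\bibitem{CM} R.~R.~Coifman and Y.~Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 259--261.

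\bibitem{Da} I.~Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{DJJ} I.~Daubechies, S.~Jaffard and J.-L.~Journ\'e, \emph{A simple Wilson orthonormal basis with exponential decay}, SIAM J. Math. Anal. \textbf{22} (1991), 554--572.

\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HIM} K.~Hughes, A.~Israel and A.~Mayeli, \emph{Localized frames on Euclidean balls}, arXiv:2607.23953 (2026).

\bibitem{HIMdisk} K.~Hughes, A.~Israel and A.~Mayeli, \emph{Wave packets and eigenvalue estimates for limiting operators on the disk}, arXiv:2601.21224 (2026).

\bibitem{Is} A.~Israel, \emph{The eigenvalue distribution of time-frequency localization operators}, arXiv:1502.04404 (2015).

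\bibitem{IM} A.~Israel and A.~Mayeli, \emph{On the eigenvalue distribution of spatio-spectral limiting operators in higher dimensions}, Appl. Comput. Harmon. Anal. \textbf{70} (2024), 101620.

\bibitem{KL} A.~Kulikov and M.~Dam Larsen, \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832 (2026).

\bibitem{MRS} F.~Marceca, J.~L.~Romero and M.~Speckbacher, \emph{Eigenvalue estimates for Fourier concentration operators on two domains}, Arch. Ration. Mech. Anal. \textbf{248} (2024), 35.

\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Wi} M.~V.~Wickerhauser, \emph{Smooth localized orthonormal bases}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 423--427.

\end{thebibliography}

\end{document}
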